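\documentclass[reprint,amsmath,amssymb,aps,onecolumn]{revtex4-2}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\loc}[1]{\|#1\|_{\rm loc}}

\begin{document}

\title{Quantum simulator of link models in two and three dimensions\\ using a single-component dipolar gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present an analog simulator of the $U(1)$ spin-$1/2$ quantum link model that uses dipolar particles in a single internal state, whereas the existing spinor dipolar scheme needs four states in two dimensions and five in three. The particles tunnel within isolated squares or cubes of wells, and the orbitals of these clusters act as gauge links. We prove that the resonant part of the untruncated dipolar interaction is exactly the plaquette Hamiltonian. The plaquette term thus appears at first order, with neither density-density nor gauge breaking terms beside it. This holds on the square and cubic lattices, for bosonic and for fermionic links. The effect of all off-resonant terms is bounded uniformly in the system size. With a global modulation of the dipolar strength, the scheme also accommodates dynamical hardcore matter. The price is that the tunneling amplitudes must be set cluster by cluster.
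\end{abstract}

\maketitle

\section{\label{intro}Introduction}

Analog quantum simulators offer a route to the real-time dynamics of lattice gauge theories, which is largely out of reach of Monte Carlo methods. Quantum link models (QLMs) are natural targets, since they combine an exact local symmetry with a finite Hilbert space on each link \cite{CW,Wiese}. They have been realized with ultracold atoms in $d=1$ spatial dimension \cite{Yang} and, recently, in $d=2$ \cite{Karch}.

A central difficulty for $d>1$ is the plaquette term, which couples four links. It is usually generated by virtual processes: through a molecular state \cite{Buchler}, at third order in the tunneling of dipolar bosons on a pyrochlore lattice \cite{Tewari}, or at fourth order \cite{ZCR,Dai}. First-order mechanisms are known in $d=2$. Rydberg arrays provide one through a duality specific to planar lattices \cite{Celi,Bombieri}. Ott {\it et al.} obtain another from collisions between two condensed species with two internal states each, at the cost of additional density interactions \cite{Ott}. In $d=3$, the recent proposal of Orlando {\it et al.} includes hardcore bosonic matter but leaves the plaquette term as an open problem \cite{Orlando}.

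The work closest to the present one is that of Fontana, Pinto Barros and Trombettoni \cite{FPT}. They derive the plaquette term of the spin-$1/2$ QLM from the dipolar interaction of a spinor gas, selecting it by angular momentum conservation. Their scheme requires four hyperfine levels in $d=2$ and five in $d=3$, and it contains no dynamical matter. Its first-order version retains the most local processes and produces density-density interactions along with the plaquettes. In its perturbative version the plaquettes arise at third order, after second-order diagonal terms, and in $d=3$ they compete with gauge breaking terms of the same order.

Here we show that one internal state is enough in both dimensions, and that all the unwanted first-order terms can be removed. We store the links that meet at an even vertex in the orbitals of one small cluster of wells. A plaquette flip is then an exchange of orbitals between two clusters, and energy conservation selects it among all two-body processes. The diagonal interactions between clusters drop out at every distance, because all the orbitals have the same density. Those within a cluster drop out for a suitable direction of polarization. We also prove that the simulator follows the QLM with an error independent of the volume. To our knowledge, no earlier proposal yields the plaquette Hamiltonian of the cubic lattice, and nothing else, at first order in a two-body interaction.

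Several ingredients are borrowed. The reading of a plaquette as two correlated hops is standard \cite{Marcos,BHR,FPT}, and links made of superpositions of wells appear in Ref.~\cite{Ott}. Our orbital energies are an instance of the linear gauge protection of Halimeh {\it et al.} \cite{Halimeh}. Site-dependent energies were used to select dipolar processes in $d=1$ in Ref.~\cite{Luo}. The error estimates use a local Schrieffer-Wolff transformation in the manner of Ref.~\cite{ADHH}.

Section~\ref{qlm} defines the target models, and Sec.~\ref{gas} the atomic system. In Sec.~\ref{plaq} we compute the resonant Hamiltonian, identify it with the QLM in $d=2$, and state the error bounds. Section~\ref{ext} treats $d=3$ and dynamical matter, and Sec.~\ref{concl} discusses the scope of the results. The longer derivations are in the Appendices.

\section{\label{qlm}$U(1)$ quantum link models}

\subsection{Bosonic and fermionic links}

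Let $d=2$ or $3$. A vertex $\bn\in\mathbb Z^d$ is even or odd according to the sum of its coordinates. We write $\bv$ for even vertices and $\bw$ for odd ones. Given any finite set $\Lambda$ of even vertices, we keep all the links that touch $\Lambda$ and all the plaquettes formed by these links. The Hamiltonian and the generators of gauge transformations are
\begin{equation}
H_{\rm QLM}=-J\sum_\square(U_\square+U_\square^\dagger),\qquad
G(\bn)=\sum_\mu\left[E_\mu(\bn)-E_\mu(\bn-\hat\mu)\right],
\label{target}
\end{equation}
where $U_\square=U_\mu(\bn)U_\nu(\bn+\hat\mu)U^\dagger_\mu(\bn+\hat\nu)U^\dagger_\nu(\bn)$. The electric energy is a constant for spin $1/2$.

We represent the link $\bv\bw$ by a mode $b_{\bv\bw}$ with occupation $n_{\bv\bw}\in\{0,1\}$. If the link starts at the even vertex we set $U_\mu=b^\dagger$ and $E_\mu=n-1/2$. Otherwise we set $U_\mu=b$ and $E_\mu=1/2-n$. Then
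\begin{equation}
G(\bv)=\sum_\bw\left(n_{\bv\bw}-\tfrac12\right),\qquad G(\bw)=-\sum_\bv\left(n_{\bv\bw}-\tfrac12\right).
\label{gauss}
\end{equation}
Hardcore bosons give the usual QLM. Fermions give, after a particle-hole transformation on half of the links, the fermionic QLM of Ref.~\cite{BHR}, which is a different theory in $d=3$. We set $\xi=1$ for bosons and $\xi=-1$ for fermions.

\subsection{\label{signs}Plaquettes as exchange processes}

Each plaquette has two even corners $\bv,\bv'$ and two odd corners $\bw,\bw'$. We define
\begin{equation}
X_\square=(b^\dagger_{\bv\bw}b_{\bv\bw'})(b^\dagger_{\bv'\bw'}b_{\bv'\bw})+\text{h.c.}
\label{X}
\end{equation}
The plaquette is of type $+$ if $\bv'-\bv=\pm(\hat\mu+\hat\nu)$, and of type $-$ if $\bv'-\bv=\pm(\hat\mu-\hat\nu)$. In these two cases $U_\square$ has the form $b^\dagger_{\bv\bw}b_{\bv'\bw}b^\dagger_{\bv'\bw'}b_{\bv\bw'}$ and $b_{\bv\bw}b^\dagger_{\bv\bw'}b_{\bv'\bw'}b^\dagger_{\bv'\bw}$, respectively. Reordering gives
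\begin{equation}
U_\square+U_\square^\dagger=\xi X_\square\quad(\text{type }+),\qquad U_\square+U_\square^\dagger=X_\square\quad(\text{type }-).
\label{types}
\end{equation}

Some signs can be absorbed by redefining $b\to-b$ on chosen links. In $d=2$ any pattern of plaquette signs is removed by giving each vertical link the product of the signs to its left in the same row. In $d=3$ the factor $(-1)^{n_1+\dots+n_{\mu-1}}$ on the link $(\bn,\mu)$ reverses all the plaquettes at once. We use these redefinitions below without further comment.

\section{\label{gas}Polarized dipolar gases in arrays of clusters}

To each $\bv\in\Lambda$ we associate a cluster of $N=2^d$ wells at the corners of a square or cube of side $s$,
\begin{equation}
\mathbf R_{\bv\sigma}=A\bv+s\sigma,\qquad\sigma\in\{0,1\}^d .
\end{equation}
Here $A$ is an invertible matrix such that no two wells of the infinite array coincide. For $d=2$ the wells lie in the plane $z=0$. We also regard $\sigma$ as an element of $\mathbb Z_2^d$, with addition $\oplus$.

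The particles are identical bosons or fermions in one internal state, with dipoles along $\bp=(1,1,1)/\sqrt3$. Their interaction at separation $\br=(x,y,z)$ is
\begin{equation}
V(\br)=c_{dd}\frac{r^2-3(\bp\cdot\br)^2}{r^5}=-2c_{dd}\frac{xy+yz+zx}{r^5},\qquad c_{dd}>0.
\label{V}
\end{equation}
They tunnel only within their own cluster. Our starting point is the extended Hubbard Hamiltonian $H=H_0+H_U+H_{dd}$, with $\hbar=1$ and
\begin{gather}
H_0=-\sum_{\bv,\sigma}\sum_{g\ne0}t_\bv(g)\,a^\dagger_{\bv,\sigma\oplus g}a_{\bv\sigma},\qquad
H_U=\frac U2\sum_{\bv,\sigma}\rho_{\bv\sigma}(\rho_{\bv\sigma}-1),\nonumber\\
H_{dd}=\frac12\sum_{(\bv\sigma)\ne(\bv'\sigma')}V(\mathbf R_{\bv'\sigma'}-\mathbf R_{\bv\sigma})\,\rho_{\bv\sigma}\rho_{\bv'\sigma'},
\label{micro}
\end{gather}
where $\rho_{\bv\sigma}=a^\dagger_{\bv\sigma}a_{\bv\sigma}$. The contact term is absent for fermions, and $H_{dd}$ is never truncated. The real amplitudes $t_\bv(g)$, with $g\in\mathbb Z_2^d$, are the most general ones that respect the reflections $\sigma_\mu\to1-\sigma_\mu$. A square has three of them: horizontal, vertical and diagonal. A cube has seven.

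The number of particles in each cluster is conserved, and we fix it. It equals $d$ in the absence of static charges, and in the pure gauge theory it never exceeds $2d$.

By reflection symmetry, $H_0$ is diagonal in the orbitals
\begin{equation}
b_{\bv k}=\frac1{\sqrt N}\sum_\sigma(-1)^{k\cdot\sigma}a_{\bv\sigma},\qquad k\in\mathbb Z_2^d .
\label{orbitals}
\end{equation}
These orbitals do not depend on the tunneling amplitudes, and each has density $1/N$ in every well. Their energies $\epsilon_{\bv k}$ can be prescribed at will, up to an irrelevant constant for each cluster, by choosing
\begin{equation}
t_\bv(g)=-\frac1N\sum_k(-1)^{k\cdot g}\,\epsilon_{\bv k}.
\label{inverse}
\end{equation}

In this basis $\rho_{\bv\sigma}=N^{-1}\sum_q(-1)^{q\cdot\sigma}\tilde\rho_\bv(q)$, with $\tilde\rho_\bv(q)=\sum_kb^\dagger_{\bv,k\oplus q}b_{\bv k}$. The interaction between two clusters becomes
\begin{equation}
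\sum_{q,q'}K_{qq'}(\bv'-\bv)\,\tilde\rho_\bv(q)\tilde\rho_{\bv'}(q'),\qquad
K_{qq'}(\bx)=\frac1{N^2}\sum_{\sigma,\sigma'}(-1)^{q\cdot\sigma+q'\cdot\sigma'}\,V(A\bx+s\sigma'-s\sigma).
\label{K}
\end{equation}
The component $\tilde\rho_\bv(0)$ is the fixed particle number. Every other component moves one particle to a different orbital.

\section{\label{plaq}Plaquette terms from energy conservation}

We let the $2d$ links at $\bv$ be orbitals of the cluster $\bv$, and we give the same energy to all the links that meet at a given odd vertex. Gauss' law then follows from particle number conservation at even vertices and from energy conservation at odd ones.

To assign the orbitals, we define a homomorphism $\chi$ from the lattice of even vectors to $\mathbb Z_2^d$ by its values on a basis:
\begin{align}
d=2:&\quad\chi(1,1)=(1,0),\quad\chi(1,-1)=(0,1),\nonumber\\
d=3:&\quad\chi(0,1,1)=(1,0,0),\quad\chi(1,0,1)=(0,1,0),\quad\chi(1,1,0)=(0,0,1).
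\label{chi}
\end{align}
It follows that $\chi(2\hat\mu)=(1,\dots,1)$. In $d=3$ we also have $\chi(1,-1,0)=(1,1,0)$ and its cyclic permutations. Hence $\chi$ is nonzero on the difference of any two distinct neighbors of a vertex. The link $\bv\bw$ is assigned the orbital
\begin{equation}
b_{\bv\bw}\equiv b_{\bv,k(\bw)},\qquad k(\bw)=\chi(\bw-\hat1),
\end{equation}
so that distinct links have distinct orbitals. This uses all four orbitals of a square. A cube has two spare orbitals, which are left empty.

We now give each orbital a {\it label} $\ell$. The label of the link $\bv\bw$ is $\bw$, and each spare orbital has a label of its own. Starting from a reference cluster with amplitudes $t^0(g)\geq\Delta>0$ and spectrum $e_k$, we set
\begin{equation}
\epsilon_{\bv k}=e_k+h_{\ell(\bv,k)},\qquad0\le h_\ell\le\Delta .
\label{energies}
\end{equation}
By Eq.~\eqref{inverse}, $|t_\bv(g)-t^0(g)|\le\Delta/2$. All the amplitudes are therefore positive, and they can all be of order $\Delta$.

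Orbitals with the same label have the same energy $\epsilon_\ell$. Up to a constant, $H_0=\sum_\ell\epsilon_\ell N_\ell$, where $N_\ell$ counts the particles with label $\ell$. Since $N_\bw=-G(\bw)+\text{const}$, this is a linear protection term \cite{Halimeh}. In Appendix~\ref{appA} we choose the shifts $h_\ell$ so that every two-body process that changes some $N_\ell$ is off resonance, whatever the distance between the two particles.

\subsection{\label{res}Resonant Hamiltonian}

The resonant part $\overline O$ of an operator $O$ is its average under the unitaries $\exp(i\sum_\ell\theta_\ell N_\ell)$. It consists of the monomials in $b,b^\dagger$ that conserve every $N_\ell$.

\medskip
\noindent{\bf Result 1.} {\it For both statistics and for $d=2,3$, up to additive constants,
\begin{equation}
\overline H_{dd}=\sum_\square K_\square X_\square,\qquad\overline H_U=-uD .
\label{result1}
\end{equation}
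Here $K_\square=K_{qq}(\bv'-\bv)$ with $q=\chi(\bw-\bw')$, $u=U/N$, and $D=\frac12\sum_{\bv,k}n_{\bv k}(n_{\bv k}-1)$.}
\medskip

Consider first two different clusters, Eq.~\eqref{K}. The term $q=q'=0$ is a constant. If exactly one of $q,q'$ vanishes, a single particle changes its label, and the term is not resonant. If neither vanishes, one particle in each cluster changes its label, and all the $N_\ell$ are conserved only if the two particles swap labels. The clusters must then share two labels, so $\bv$ and $\bv'$ have two common neighbors $\bw,\bw'$. These four vertices form a plaquette. The two possible swaps add up to $X_\square$, with $q=q'=k(\bw)\oplus k(\bw')$.

Within one cluster the dipolar interaction is
\begin{equation}
\frac1{2N^2}\sum_{k_1,\dots,k_4}\sum_{\sigma\ne\sigma'}(-1)^{(k_1\oplus k_4)\cdot\sigma+(k_2\oplus k_3)\cdot\sigma'}\,V(s\sigma'-s\sigma)\,b^\dagger_{k_1}b^\dagger_{k_2}b_{k_3}b_{k_4}.
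\end{equation}
The labels in a cluster are distinct, so resonance requires $(k_3,k_4)$ to be a permutation of $(k_1,k_2)$. Then $k_1\oplus k_4=k_2\oplus k_3\equiv q$, and the coefficient is proportional to
\begin{equation}
\sum_{g\ne0}(-1)^{q\cdot g}\sum_\sigma V\big(s(\sigma\oplus g)-s\sigma\big).
\end{equation}
At fixed $g$, the nonzero components of the argument of $V$ take all choices of sign equally often. Each of $xy$, $yz$, $zx$ in Eq.~\eqref{V} then sums to zero, and the coefficient vanishes. This is the reason for our choice of $\bp$.

Finally, the same resonance condition reduces the contact term of a cluster with $n$ bosons to
\begin{equation}
\frac U{2N}\Big[\sum_kn_k(n_k-1)+2\sum_{k\ne k'}n_kn_{k'}\Big]=\frac UN\,n(n-1)-\frac U{2N}\sum_kn_k(n_k-1).
\end{equation}
This proves Eq.~\eqref{result1}, for any fixed particle numbers.

The term $-uD$ is the mode-local interaction familiar from lattices of momentum states \cite{An}. For $|K_\square|\ll u$ it makes the bosons hardcore in the orbital basis. We denote by $\mathcal H_{\rm link}$ the subspace with $D=0$ and empty spare orbitals. It is the Hilbert space of the QLM.

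\subsection{\label{square}Gauge theory interpretation}

It remains to make the amplitudes $K_\square$ uniform. In $d=2$ we take $A\bv=L\bv$ with any $L>s$, which arranges the squares on a checkerboard. In Appendix~\ref{appB} we find $K_\square=\pm J$ on plaquettes of type $\pm$, with
\begin{equation}
J=\frac{c_{dd}}{32\sqrt2}\left[\frac1{(L-s)^3}+\frac1{(L+s)^3}-\frac4{L^3}+\frac{2(L^2-s^2)}{(L^2+s^2)^{5/2}}\right]\ge\frac{5\,c_{dd}\,s^2}{32\sqrt2\,L^5}.
\label{J2}
\end{equation}
The signs are removed as in Sec.~\ref{signs}. On $\mathcal H_{\rm link}$, the resonant interaction is therefore exactly $H_{\rm QLM}$.

The simulator has one well per link and is half filled, as in Ref.~\cite{FPT}. Its plaquette coupling, however, involves no overlap between Wannier functions of different wells. As $L\to s$, $J$ approaches $1/16$ of the bare dipolar energy of the two closest wells.

\subsection{\label{accuracy}Accuracy of the simulation}

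We now account for the off-resonant terms. We state the bounds for both dimensions, with the geometry in $d=3$ given in Sec.~\ref{cubic}. Fix $\tau\in(d,d+1)$, let $\Delta\ge J$, and for bosons take $U=(J^2\Delta)^{1/3}$. The small parameter is
\begin{equation}
\eta=\begin{cases}J/\Delta&\text{fermions, }d=2,\\ (J/\Delta)^{2/\tau}&\text{fermions, }d=3,\\ (J/\Delta)^{1/3}&\text{bosons, }d=2,3.\end{cases}
\label{eta}
\end{equation}

\medskip
\noindent{\bf Result 2.} {\it Choose the shifts $h_\ell$ as in Appendix~\ref{appA}. Let $|\psi\rangle\in\mathcal H_{\rm link}$ be a normalized state with $G(\bn)|\psi\rangle=G_0(\bn)|\psi\rangle$ for all $\bn$. Let $O$ act on a fixed number of clusters and conserve their particle numbers. Then, for all $t\ge0$,
\begin{align}
\left|\langle\psi|e^{iHt}Oe^{-iHt}|\psi\rangle-\langle\psi|e^{iH_{\rm QLM}t}Oe^{-iH_{\rm QLM}t}|\psi\rangle\right|&\le C\,\|O\|\,\eta\,(1+Jt)^{d+1},\label{bound1}\\
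\langle\psi|e^{iHt}\,[G(\bn)-G_0(\bn)]^2\,e^{-iHt}|\psi\rangle&\le C\,\eta^2(1+Jt)^2 .\label{bound2}
\end{align}
The constant $C$ depends only on $A/s$, on $\tau$, and on the number of clusters on which $O$ acts. In particular it is independent of $\Lambda$.}
\medskip

The proof is in Appendix~\ref{appC}. It works in $d=3$, where $1/r^3$ is not summable, because the particle number of a cluster cannot fluctuate. The dynamical couplings between clusters consequently decay as $1/r^5$. In $d=2$, Gauss' law at the even vertices holds exactly at all times.

The same proof shows how calibration errors enter. Add to $H$ any static one-body terms of order $J$ within the clusters. Their resonant part is diagonal in the orbitals, so Eq.~\eqref{bound2} still holds, and Eq.~\eqref{bound1} holds with terms linear in $E_\mu(\bn)$ added to $H_{\rm QLM}$. Errors in the tunneling amplitudes thus act as gauge invariant background fields. Errors in the depths of the wells add only a constant, since they shift all the orbitals of a cluster equally.

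\section{\label{ext}Extensions and generalizations}

\subsection{\label{cubic}Three dimensions: the cubic lattice}

Result 1 already excludes first-order gauge breaking terms in $d=3$. The new issue is that the dipolar anisotropy makes the amplitudes unequal, and their relative signs can no longer be absorbed.

We choose $A$ to commute with the cyclic permutation of the axes. This permutation preserves $\bp$ and the cube, and it commutes with $\chi$. Since also $K_{qq}(-\bx)=K_{qq}(\bx)$, the amplitude $K_\square$ takes only two values, $K_+$ and $K_-$, according to the type of the plaquette. By Eq.~\eqref{types}, we obtain $H_{\rm QLM}$ with $J=|K_-|$ under the single condition
\begin{equation}
K_+=\xi K_-\ne0 .
\label{cond3}
\end{equation}

Let $B_\zeta$ be the matrix that multiplies the component of a vector along $\bp$ by $\zeta$ and leaves the perpendicular components unchanged. Let $R_\varphi$ be the rotation by $\varphi$ about $\bp$.

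\medskip
\noindent{\bf Result 3.} {\it For either statistics, Eq.~\eqref{cond3} has exact solutions in each of the following families.

(a) Close cubes: $A=s(1+\delta B_\zeta)$, for every sufficiently small $\delta>0$ and a suitable $\zeta\in(0,\sqrt3/2)$. As $\delta\to0$, $J\simeq c_{dd}/[32(\sqrt2s\delta)^3]$.

(b) Distant cubes: $A=LR_\varphi B_\zeta$, for a fixed large $\zeta$, every sufficiently large $L/s$, and a suitable $\varphi\in(0,\pi/2)$. Here $J$ is of order $c_{dd}s^4/L^7$.}
\medskip

The derivation is in Appendix~\ref{appB}. Family (a) gives the larger coupling, while family (b) makes it easier to suppress tunneling between clusters. In both, one geometric parameter has to be adjusted. Three particles per cube then simulate the bosonic or the fermionic QLM on the cubic lattice, with $4/3$ wells per link.

\subsection{\label{matter}Dynamical matter}

Static charges are set by the initial state. For dynamical charges we consider bosonic links coupled to staggered hardcore bosons $\phi_\bn$,
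\begin{equation}
H_m=H_{\rm QLM}-\kappa\sum_{\bn,\mu}\left[\phi^\dagger_\bn U_\mu(\bn)\phi_{\bn+\hat\mu}+\text{h.c.}\right]+M\sum_\bn(-1)^\bn\phi^\dagger_\bn\phi_\bn ,
\label{Hm}
\end{equation}
with generators $G(\bn)-\phi^\dagger_\bn\phi_\bn+[1-(-1)^\bn]/2$. This is the model of Ref.~\cite{Orlando} with the plaquette term restored.

We start from a bosonic array of Sec.~\ref{cubic} and load four particles in each cube. Fix $k_*\in\mathbb Z_2^3$ different from the six elements $\chi(\pm\hat\mu-\hat1)$. Then $k_0(\bv)=\chi(\bv)\oplus k_*$ is a spare orbital of the cube $\bv$. We give it the energy $e_{k_0(\bv)}$, with no shift, and identify its annihilation operator with $\phi^\dagger_\bv$.

For each odd vertex we add a double well at $A\bw+\br_0$ and $A\bw+\br_1$, holding one particle of the same species. Its tunnel splitting is $e_*+h_\bw$, where $e_*$ is a common offset. The operator $\phi^\dagger_\bw$ promotes the particle from the lower to the upper orbital. The mass term is produced by lowering this upper orbital and the orbitals $k_0(\bv)$ by $M$.

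The dipolar interaction now contains the desired terms $K_{\bv\bw}\,\phi^\dagger_\bv b^\dagger_{\bv\bw}\phi_\bw+\text{h.c.}$ They are detuned by
\begin{equation}
\Omega_{\bv\bw}=e_*+e_{k_0(\bv)}-e_{k(\bw)} .
\label{Omega}
\end{equation}
Both $K_{\bv\bw}$ and $\Omega_{\bv\bw}$ depend only on the pair $\beta=(k_0(\bv),k(\bw))$, which takes 48 values. We bring these terms into resonance by the global modulation
\begin{equation}
c_{dd}\to f(t)\,c_{dd},\qquad f(t)=1-2\kappa\sum_\beta\frac{\cos\Omega_\beta t}{K_\beta}.
\label{drive}
\end{equation}
The dipolar strength can be varied with a rotating polarizing field \cite{Giovanazzi}. Selecting couplings by modulation frequencies is a known technique, used for instance in Ref.~\cite{Periwal}.

\medskip
\noindent{\bf Result 4.} {\it For generic $\br_0,\br_1$, and with the energies specified in Appendix~\ref{appD}, the modulated system simulates $H_m$. The bosonic bounds \eqref{bound1} and \eqref{bound2} hold for $H_m$ and its generators, in the frame rotating with $H_0-uD$, where $H_0$ excludes the mass term. The constant $C$ now also depends on $\kappa/J$, $M/J$ and $\br_{0,1}/s$.}
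\medskip

The change of frame does not affect electric fields or charges. A single layer of cubes, with three particles each and the out-of-plane links treated as spare orbitals, gives the same model on the square lattice.

\section{\label{concl}Conclusions}

A dipolar gas with one internal state can simulate the $U(1)$ spin-$1/2$ QLM in two and three dimensions, for both statistics of the links. The plaquette term is the entire resonant part of the dipolar interaction, and the remaining terms are controlled uniformly in the volume. For bosons, hardcore matter can be added with independent hopping and mass.

The comparison with Ref.~\cite{FPT} shows what is gained by selecting processes through their energy. In a periodic spinor lattice, a spin-changing hop combined with the reverse hop in a distant unit cell conserves angular momentum. It is coupled by the dipolar tail, and it violates Gauss' law. Energies, unlike a finite set of hyperfine levels, can distinguish all the odd vertices from one another while staying in a bounded range.

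This gain has a cost. The scheme of Ref.~\cite{FPT} aims to avoid fine-tuning, whereas ours needs individually programmed tunneling amplitudes, including diagonal ones. They must be accurate on the scale of $J$ if background fields are to be negligible. Our statements concern the lattice model \eqref{micro} and the extension in Sec.~\ref{matter}. The constants in the bounds are far from optimal, and we have not determined the ratio $\Delta/J$ or the optical potentials that an experiment would need. A Rokhsar-Kivelson term and fermionic matter remain open within this approach.

\appendix

\section{\label{appA}Choice of the orbital energies}

We formulate the argument so that it also covers Sec.~\ref{matter}. Consider finitely many clusters indexed by distinct points of $\mathbb Z^d$. Each has at most eight labels, and each label occurs in at most seven clusters. Let $\tau>d$, and let $\Theta$ be a finite set of real numbers. We claim that there are shifts $h_\ell\in[0,\Delta]$ such that
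\begin{equation}
\Big|\sum_\ell m_\ell h_\ell+\theta\Big|\ge\frac{\gamma\Delta}{(1+|\bn-\bn'|)^\tau}.
\label{dioph}
\end{equation}
This is required for all $\theta\in\Theta$, all clusters $\bn,\bn'$ (possibly equal), and all nonzero integer vectors $m$ with $|m_\ell|\le2$ supported on the labels of these clusters. The constant $\gamma>0$ depends only on $d$, $\tau$ and the number of elements $|\Theta|$.

Order the labels and choose the shifts one at a time. When choosing $h_\ell$, impose the conditions for which $\ell$ is the last label with $m_\ell\ne0$. Since $|m_\ell|\ge1$, each condition excludes an interval of length at most $2\gamma\Delta(1+|\bn-\bn'|)^{-\tau}$. One of its two clusters contains $\ell$, and each pair of clusters supports fewer than $5^{16}$ vectors $m$. The total excluded length is at most
\begin{equation}
14\cdot5^{16}\,|\Theta|\,\gamma\Delta\sum_{\bx\in\mathbb Z^d}(1+|\bx|)^{-\tau}.
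\end{equation}
The sum converges. For small enough $\gamma$ the excluded length is below $\Delta$, so an allowed $h_\ell$ exists at every step.

For the pure gauge theory we let $\Theta$ consist of the numbers $\sum_k\tilde m_ke_k-ju$. Here the $\tilde m_k$ are integers with $|\tilde m_k|\le2$, and $j$ ranges over the possible changes of $D$ on two clusters ($j=0$ for fermions). The size of $\Theta$ is bounded independently of $\Lambda$. Equation~\eqref{dioph} then bounds from below the detuning, with respect to $H_0-uD$, of every two-body process that changes some $N_\ell$.

\section{\label{appB}Derivation of the plaquette amplitudes}

Collecting equal values of $\by=\sigma'-\sigma$ in Eq.~\eqref{K} gives
\begin{equation}
K_{qq}(\bx)=\frac1{N^2}\sum_{\by\in\{-1,0,1\}^d}2^{\,d-\sum_\mu|y_\mu|}\,(-1)^{q\cdot\by}\,V(A\bx+s\by).
\label{Kqq}
\end{equation}

{\it Square lattice.} A plaquette of type $+$ has $\bx=(1,1)$ and $q=(0,1)$. The four terms with exactly one nonzero $y_\mu$ cancel, because $V(x,y)=V(y,x)$. The rest give
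\begin{equation}
16K_+=4V(L,L)-V(L-s,L-s)-V(L+s,L+s)-2V(L-s,L+s).
\end{equation}
With $V=-2c_{dd}\,xy/r^5$, this is the expression in Eq.~\eqref{J2}. A plaquette of type $-$ has $\bx=(1,-1)$ and $q=(1,0)$. It is obtained by a rotation through $\pi/2$, which reverses the sign of $V$ in the plane, so $K_-=-K_+$. The inequality in Eq.~\eqref{J2} follows by setting $\alpha=s/L$ in
\begin{equation}
(1-\alpha)^{-3}+(1+\alpha)^{-3}\ge2+12\alpha^2,\qquad(1-\alpha^2)(1+\alpha^2)^{-5/2}\ge1-\tfrac72\alpha^2 .
\end{equation}

{\it Close cubes.} In $d=3$, $K_+$ corresponds to $\bx_+=(1,1,0)$ with $q=(1,1,0)$, and $K_-$ to $\bx_-=(1,-1,0)$ with $q=(0,0,1)$. Let $0<\delta<1/3$ and $0\le\zeta\le\sqrt3/2$. Wells of different clusters are separated by $s(\bx+\by+\delta B_\zeta\bx)$, where $\bx$ is a nonzero even vector. If $\bx+\by\ne0$, then
\begin{equation}
|\bx+\by|\ge\max(1,|\bx|-\sqrt3)\ge|\bx|/3>\delta|B_\zeta\bx| .
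\end{equation}
If $\bx+\by=0$, then $\bx=\pm\hat\mu\pm\hat\nu$ is not parallel to $\bp$, so $B_\zeta\bx\ne0$. Thus no two wells coincide.

As $\delta\to0$, only the term $\by=-\bx_\pm$ in Eq.~\eqref{Kqq} diverges. Its weight is $2/64$, and $q\cdot\bx_\pm$ is even. Uniformly in $\zeta$,
\begin{equation}
K_\pm=\frac{V(B_\zeta\bx_\pm)}{32(s\delta)^3}+O(c_{dd}/s^3).
\end{equation}
The vector $\bx_-$ is perpendicular to $\bp$, so $V(B_\zeta\bx_-)=c_{dd}/2^{3/2}$. The components of $B_\zeta\bx_+$ perpendicular and parallel to $\bp$ have squared lengths $2/3$ and $4\zeta^2/3$. Therefore
\begin{equation}
\frac{K_+}{K_-}=F(\zeta)+O(\delta^3),\qquad F(\zeta)=3^{3/2}\,\frac{1-4\zeta^2}{(1+2\zeta^2)^{5/2}} .
\end{equation}
We have $F(0)=3^{3/2}>1$ and $F(\sqrt3/2)=-\sqrt{3456/3125}<-1$. For small $\delta$ the exact ratio is continuous in $\zeta$, so it takes both values $+1$ and $-1$. This proves Result 3(a).

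{\it Distant cubes.} At fixed $\zeta$ and large $L/s$, the Taylor expansion of Eq.~\eqref{Kqq} gives, uniformly in $\varphi$,
\begin{equation}
K_-=-\frac{s^2}4\,\partial_z^2V(A\bx_-)+O\!\left(\frac{c_{dd}s^4}{L^7}\right),\qquad
K_+=\frac{s^4}{16}\,\partial_x^2\partial_y^2V(A\bx_+)+O\!\left(\frac{c_{dd}s^6}{L^9}\right).
\end{equation}
On the plane perpendicular to $\bp$, differentiation of Eq.~\eqref{V} gives $\partial_z^2V=5c_{dd}(3z^2-r^2)/r^7$. The point $A\bx_-$ lies on this plane, with $r=\sqrt2L$ and $z^2=\frac23r^2\sin^2\varphi$. The leading term of $K_-$ is therefore
\begin{equation}
\frac{5c_{dd}s^2\cos2\varphi}{4(\sqrt2L)^5}.
\end{equation}
On the axis, differentiation gives $\partial_x^2\partial_y^2V(r\bp)=-140\,c_{dd}/r^7$. For large $\zeta$ the direction of $A\bx_+$ is close to $\bp$ for every $\varphi$. Hence $K_+$ is nonzero and of order $c_{dd}s^4/L^7$. For large $L/s$, the difference $K_--\xi K_+$ is positive at $\varphi=0$ and negative at $\varphi=\pi/2$. It vanishes in between, which proves Result 3(b).

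\section{\label{appC}Derivation of the error bounds}

At fixed particle numbers, the Hilbert space is a tensor product of cluster spaces of bounded dimension. All our operators conserve these numbers, so operators on different clusters commute for both statistics. We denote by $C$ constants with the dependence stated in Result 2. We may assume that $\eta$ is small, since otherwise the bounds follow by enlarging $C$.

\subsection{Locality estimates}

For a sum $\Phi=\sum_X\Phi_X$ of terms acting on sets $X$ of clusters, let $\loc\Phi=\max_\bv\sum_{X\ni\bv}\|\Phi_X\|$. If $O$ acts on a set $Z$, then
\begin{equation}
\|[\Phi,O]\|\le2|Z|\,\loc\Phi\|O\| .
\label{comm}
\end{equation}

Suppose that the terms of $S$ act on at most two clusters and those of $\Phi$ on at most $n$. The terms of $[S,\Phi]$ then act on at most $n+1$. A given cluster belongs to the support of either the $S$ term or the $\Phi$ term, and summing over these two cases gives $\loc{[S,\Phi]}\le2(n+2)\loc S\loc\Phi$. Starting from $n=2$ and summing the commutator series, we find
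\begin{equation}
\loc{e^{\lambda S}\Phi e^{-\lambda S}-\Phi}\le\left[(1-2\loc S)^{-4}-1\right]\loc\Phi\le C\loc S\loc\Phi
\label{conj}
\end{equation}
for $0\le\lambda\le1$ and $\loc S\le1/4$.

We also use the Lieb-Robinson bound in the following standard form \cite{LR,BHV}. Let $O(t)$ evolve under a finite-range Hamiltonian of local norm at most $CJ$. Then $O(t)=\sum_{n\ge0}O_n$, where $O_n$ acts within distance $CJt+n$ of $Z$ and $\|O_n\|\le C\|O\|e^{-n}$. Combined with Eq.~\eqref{comm}, this gives, for any $\Phi$,
\begin{equation}
\|[\Phi,O(t)]\|\le C\loc\Phi\|O\|(1+Jt)^d .
\label{LRb}
\end{equation}
Conjugation by a product of single-cluster unitaries changes neither supports nor norms, so it preserves this estimate.

\subsection{Removal of the off-resonant terms}

Each nonzero index of $K_{qq'}$ applies a finite difference to $V$. Since $J$ is proportional to $c_{dd}/s^3$ at fixed $A/s$, for $q,q'\ne0$ we have
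\begin{equation}
|K_{q0}(\bx)|,\,|K_{0q}(\bx)|\le CJ|\bx|^{-4},\qquad|K_{qq'}(\bx)|\le CJ|\bx|^{-5}.
\end{equation}
The terms with one vanishing index act on a single cluster, and $|\bx|^{-4}$ is summable for $d\le3$. Dropping constants, we can thus write $H_{dd}$ as
\begin{equation}
W=\sum_\bv W_\bv+\sum_{\{\bv,\bv'\}}W_{\bv\bv'},\qquad\|W_\bv\|\le CJ,\qquad\|W_{\bv\bv'}\|\le CJ|\bv-\bv'|^{-5}.
\label{W}
\end{equation}

Let $H_*=H_0-uD$. For bosons we first treat the contact term. On each cluster, split $H_U-\overline H_U$ into components with definite changes of the $N_\ell$. Divide each component by the corresponding change of $H_0$, and call the sum $T_\bv$. Then $T=\sum_\bv T_\bv$ is anti-Hermitian and $[T,H_0]=\overline H_U-H_U$. By Eq.~\eqref{dioph}, $\loc T\le CU/\Delta$. Expanding cluster by cluster gives
\begin{equation}
e^THe^{-T}=H_*+W+R_1,\qquad\loc{R_1}\le C\,\frac{U^2+JU}\Delta\le CJ\eta,
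\label{step1}
\end{equation}
where the terms of $R_1$ act on at most two clusters. For fermions we set $T=R_1=0$.

Next, split each term of Eq.~\eqref{W} into components $W_\alpha$ that change each $N_\ell$ by $m_\ell$ and $D$ by $j$. These are Fourier components under the single-cluster unitaries generated by the $N_\ell$ and $D$. They have the same support as the original term and no larger norm, and their number per term is bounded. They satisfy
\begin{equation}
[H_*,W_\alpha]=\omega_\alpha W_\alpha,\qquad\omega_\alpha=\sum_\ell m_\ell\epsilon_\ell-ju .
\end{equation}
Let $W_{\rm res}$ collect the components with $m=0$ and $j=0$. Among the others, let $W_<$ collect those of range at most $r_c$, and $W_>$ the rest. We define the anti-Hermitian operator
\begin{equation}
S=\sum_{\alpha\in W_<}\frac{W_\alpha}{\omega_\alpha},\qquad[S,H_*]=-W_< .
\end{equation}
For $m\ne0$ the denominators obey Eq.~\eqref{dioph}. Components with $m=0$ and $j\ne0$ occur only for bosons, and have $|\omega_\alpha|\ge u$. Hence
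\begin{equation}
\loc S\le\frac{CJ}\Delta\sum_{|\bx|\le r_c}(1+|\bx|)^{\tau-5}+\frac{CJ}U,\qquad\loc{W_>}\le CJ\,r_c^{\,d-5},
\end{equation}
where the term $J/U$ is absent for fermions.

In $d=2$ the sum converges because $\tau<3$, and we take $r_c=\infty$. In $d=3$ it is at most $Cr_c^{\tau-2}$, and we take $r_c=(\Delta/J)^{1/\tau}$. In every case of Eq.~\eqref{eta} this gives $\loc S\le C\eta$ and $\loc{W_>}\le CJ\eta$.

With the unitary $Y=e^Se^T$ we obtain
\begin{equation}
YHY^\dagger=H_*+e^S(W+R_1)e^{-S}-\int_0^1d\lambda\,e^{\lambda S}W_<e^{-\lambda S}\equiv H_*+W_{\rm res}+R .
\label{normal}
\end{equation}
The remainder $R$ equals $W_>+R_1$ plus differences of the form \eqref{conj}. Therefore $\loc R\le CJ\eta$.

\subsection{Time evolution}

Let $O(t)$ evolve under $H_*+W_{\rm res}$. The two terms commute, $H_*$ is a sum of single-cluster operators, and $W_{\rm res}$ has finite range by Result 1. Thus Eq.~\eqref{LRb} applies.

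For any operator $O'$, conjugation by $Y$ or $Y^\dagger$ changes it by at most $\|[S,O']\|+\|[T,O']\|$. Equation~\eqref{normal} and Duhamel's formula then give
\begin{equation}
\|e^{iHt}Oe^{-iHt}-O(t)\|\le\sum_{t'\in\{0,t\}}\Big(\|[S,O(t')]\|+\|[T,O(t')]\|\Big)+\int_0^tdt'\,\|[R,O(t')]\| .
\label{duhamel}
\end{equation}
By Eq.~\eqref{LRb}, the right side is at most $C\|O\|\eta(1+Jt)^{d+1}$.

The operator $W_{\rm res}$ conserves $D$ and the occupation of every spare orbital. It therefore leaves $\mathcal H_{\rm link}$ invariant, and there it equals $H_{\rm QLM}$. The state $|\psi\rangle$ is an eigenstate of $H_*$, which contributes only a phase. This proves Eq.~\eqref{bound1}.

The generators \eqref{gauss} commute with $H_*+W_{\rm res}$, so $O(t)=O$ for $O=G(\bn)$. Using Eq.~\eqref{comm} in Eq.~\eqref{duhamel}, we find
\begin{equation}
\big\|[G(\bn)-G_0(\bn)]e^{-iHt}|\psi\rangle\big\|\le\|e^{iHt}G(\bn)e^{-iHt}-G(\bn)\|\le C\eta(1+Jt).
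\end{equation}
Squaring gives Eq.~\eqref{bound2}. The calibration errors discussed in Sec.~\ref{accuracy} are covered by including them in $W_\bv$.

\section{\label{appD}Derivation of the Hamiltonian \eqref{Hm}}

The kernel of $\chi$ is twice the even lattice. The pair $\beta$ therefore fixes the link up to translations by such vectors, which also preserve the signs of Sec.~\ref{signs}. The two densities in a double well are $[1\pm(\phi_\bw+\phi_\bw^\dagger)]/2$. Up to the sign of the link,
\begin{equation}
K_\beta=\frac{P_\beta(\br_0)-P_\beta(\br_1)}2,\qquad P_\beta(\br)=\frac18\sum_\sigma(-1)^{[k_0(\bv)\oplus k(\bw)]\cdot\sigma}\,V\big(A(\bw-\bv)+\br-s\sigma\big).
\end{equation}
Each $P_\beta$ is real analytic away from eight points and unbounded near them, so it is not constant. For generic $\br_0,\br_1$, all 48 amplitudes are nonzero and no wells coincide.

We choose the reference spectrum so that the differences $e_k-e_{k'}$, with $k\ne k'$, are at least $\Delta$ away from zero and from one another. Generic positive amplitudes $t^0(g)$, multiplied by a large enough constant, have this property. We also take $e_*=2\max|e_k-e_{k'}|+\Delta$. The frequencies $\Omega_\beta$ are then separated by at least $\Delta$, and each exceeds $\max|e_k-e_{k'}|$ by at least $\Delta$.

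We count the double wells as clusters. Their upper orbitals carry the label $\bw$. Their lower orbitals and the orbitals $k_0(\bv)$ carry no label. We choose the shifts by Appendix~\ref{appA}, enlarging $\Theta$ to include the changes of $e_*$ and the modulation frequencies $\nu\in\{0,\pm\Omega_\beta\}$.

Each cluster has exactly one unlabeled orbital, and the total particle number is conserved. In the argument of Sec.~\ref{res} we may therefore treat the unlabeled orbitals as sharing one extra label. The nonconstant dipolar terms that conserve all labels are again swaps, now of three kinds:
\begin{enumerate}
\item Plaquette flips, which do not change $H_0$.
\item The terms $\phi_\bv^\dagger b^\dagger_{\bv\bw}\phi_\bw$ and their conjugates, which change $H_0$ by $\mp\Omega_\beta$.
\item Hops of matter between two cubes with a common odd neighbor. These change $H_0$ by $e_{k_0(\bv')}-e_{k_0(\bv)}$, which is nonzero because $\chi(\bv'-\bv)\ne0$.
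\end{enumerate}
The first kind is resonant only with $\nu=0$, the second only with its own frequency, and the third with none. Every other combination is detuned by at least $\Delta$. For small $\eta$ it remains detuned by at least $\Delta/2$ when $ju$ is included. By Eq.~\eqref{drive}, the resonant amplitudes of the first two kinds are $K_\square$ and $-\kappa$.

We now repeat Appendix~\ref{appC}, with $W$ replaced by $f(t)W$ plus the mass term. The decay \eqref{W} still holds, because each double well also has a fixed particle number. Each component acquires a factor $e^{i\nu_\alpha t}$. We let $W_{\rm res}$ collect the components with $m=0$, $j=0$ and $\omega_\alpha+\nu_\alpha=0$, and we set
\begin{equation}
S(t)=\sum_{\alpha\in W_<}\frac{W_\alpha e^{i\nu_\alpha t}}{\omega_\alpha+\nu_\alpha},\qquad[S,H_*]+i\dot S=-W_<(t).
\end{equation}
The transformed Hamiltonian contains the additional term $i\dot YY^\dagger=i\int_0^1d\lambda\,e^{\lambda S}\dot Se^{-\lambda S}$. With this term, Eq.~\eqref{normal} keeps its form, with $W_{\rm res}$ replaced by $e^{-iH_*t}W_{\rm res}e^{iH_*t}$. The estimates on $S$ and $R$ hold uniformly in time.

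Without $R$, the propagator from $t'$ to $t$ is $e^{-iH_*t}e^{-iW_{\rm res}(t-t')}e^{iH_*t'}$. Its outer factors are products of single-cluster unitaries, so Eq.~\eqref{LRb} and the Duhamel estimate apply as before. The operator $W_{\rm res}$ preserves the subspace with $D=0$ and empty remaining spare orbitals, and it equals $H_m$ there. Both $W_{\rm res}$ and $H_*$ commute with the generators of $H_m$. This proves Result 4.

\begin{thebibliography}{99}
\bibitem{CW} S. Chandrasekharan and U.-J. Wiese, Nucl. Phys. B {\bf 492}, 455 (1997).
\bibitem{Wiese} U.-J. Wiese, Ann. Phys. (Berlin) {\bf 525}, 777 (2013).
\bibitem{Yang} B. Yang {\it et al.}, Nature {\bf 587}, 392 (2020).
\bibitem{Karch} S. Karch {\it et al.}, arXiv:2604.24744 (2026).
\bibitem{Buchler} H. P. B\"uchler, M. Hermele, S. D. Huber, M. P. A. Fisher, and P. Zoller, Phys. Rev. Lett. {\bf 95}, 040402 (2005).
\bibitem{Tewari} S. Tewari, V. W. Scarola, T. Senthil, and S. Das Sarma, Phys. Rev. Lett. {\bf 97}, 200401 (2006).
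\bibitem{ZCR} E. Zohar, J. I. Cirac, and B. Reznik, Phys. Rev. A {\bf 88}, 023617 (2013).
\bibitem{Dai} H.-N. Dai {\it et al.}, Nat. Phys. {\bf 13}, 1195 (2017).
\bibitem{Celi} A. Celi, B. Vermersch, O. Viyuela, H. Pichler, M. D. Lukin, and P. Zoller, Phys. Rev. X {\bf 10}, 021057 (2020).
\bibitem{Bombieri} L. Bombieri, T. V. Zache, H. Pichler, and D. Gonz\'alez-Cuadra, arXiv:2602.06123 (2026).
\bibitem{Ott} R. Ott, T. V. Zache, F. Jendrzejewski, and J. Berges, Phys. Rev. Lett. {\bf 127}, 130504 (2021).
\bibitem{Orlando} S. Orlando, G.-X. Su, B. Yang, and J. C. Halimeh, arXiv:2601.04345 (2026).
\bibitem{FPT} P. Fontana, J. C. Pinto Barros, and A. Trombettoni, {\it Quantum simulator of link models using spinor dipolar ultracold atoms}, arXiv:2210.14836 (2022).
\bibitem{Marcos} D. Marcos, P. Widmer, E. Rico, M. Hafezi, P. Rabl, U.-J. Wiese, and P. Zoller, Ann. Phys. (N.Y.) {\bf 351}, 634 (2014).
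\bibitem{BHR} D. Banerjee, E. Huffman, and L. Rammelm\"uller, arXiv:2201.07171 (2022).
\bibitem{Halimeh} J. C. Halimeh, H. Lang, J. Mildenberger, Z. Jiang, and P. Hauke, PRX Quantum {\bf 2}, 040311 (2021).
\bibitem{Luo} D. Luo, J. Shen, M. Highman, B. K. Clark, B. DeMarco, A. X. El-Khadra, and B. Gadway, Phys. Rev. A {\bf 102}, 032617 (2020).
\bibitem{ADHH} D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. {\bf 354}, 809 (2017).
\bibitem{An} F. A. An, E. J. Meier, J. Ang'ong'a, and B. Gadway, Phys. Rev. Lett. {\bf 120}, 040407 (2018).
\bibitem{Giovanazzi} S. Giovanazzi, A. G\"orlitz, and T. Pfau, Phys. Rev. Lett. {\bf 89}, 130401 (2002).
\bibitem{Periwal} A. Periwal, E. S. Cooper, P. Kunkel, J. F. Wienand, E. J. Davis, and M. Schleier-Smith, Nature {\bf 600}, 630 (2021).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. {\bf 28}, 251 (1972).
\bibitem{BHV} S. Bravyi, M. B. Hastings, and F. Verstraete, Phys. Rev. Lett. {\bf 97}, 050401 (2006).
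\end{thebibliography}

\end{document}
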